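# Generalized configuration spaces. Leading differentials. Exact stability ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta_\ell X^m$ and $\Delta_{\le \ell}X^m$ be the spaces of $m$-tuples in $X$ taking exactly $\ell$, respectively at most $\ell$, distinct values. Extending a theorem of Church, Arabia proved representation stability of $H^i_{\rm BM}(\Delta_{?\,m-a}X^m)$ for connected oriented pseudomanifolds of dimension $d$. His range is $m\ge 4i+4a$ if $d=2$, and $m\ge 2i+4a$ if $d\ge3$.

We determine the exact point at which stability begins, for all $i$ and $a$, whenever $d=2$ or $H_c^{d-1}(X)\neq0$. It depends only on one Betti number and one cup product. For $\Delta_{m-a}X^m$ and a surface of genus $g$, it is

$$4a+2i\quad(i\le g),\qquad 4a+2i+2\quad(g<i\le 2g+1),\qquad 4a+3i+1-2g\quad(i>2g+1).$$

Its slope in $i$ is eventually $3/2$ in dimension $3$, and $1$ in higher dimensions. For the remaining spaces we prove upper bounds that are sharp for $\mathbb R^d$ when $a=0$.

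## 0. Introduction

This paper addresses three questions about the configuration spaces $F_m(X)=\Delta_mX^m$.

- At which $m$ exactly do the representations $H^i(F_m(X))$ become stable?
- On which invariants of $X$ does this value depend?
- How does it change for singular $X$ and for generalized configuration spaces?

Coefficients are rational throughout.

**0.1. The spaces and the known ranges.** Call $X$ *admissible of dimension* $d\ge2$ if it is metrizable, locally compact, $\sigma$-compact and locally contractible, and if $H_c^*(X)$ is finite-dimensional, vanishes above degree $d$, and satisfies $H_c^d(X)=\mathbb Q$. Examples are connected oriented manifolds of finite type, irreducible complex varieties of positive dimension, and oriented pseudomanifolds of finite type with connected regular part. The connectedness hypothesis of [Ar] is used there through the condition $H_c^d(X)=\mathbb Q$.

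We study the FI-modules

$$\mathcal H^{i,a}_{=}=\{H^i_{\rm BM}(\Delta_{m-a}X^m)\}_m\quad(a\ge0),\qquad 
\mathcal H^{i,a}_{\le}=\{H^i_{\rm BM}(\Delta_{\le m-a}X^m)\}_m\quad(a\ge1),$$

described in 2.1. The symbol $?$ stands for $=$ or $\le$. For a manifold, $\mathcal H^{i,0}_==\{H^i(F_m(X))\}_m$.

Write $\operatorname{rk}$ for the least integer from which an FI-module is monotone and uniformly representation stable. Arabia's theorem [Ar, §9.3] bounds $\operatorname{rk}\mathcal H^{i,a}_?$ by $4i+4a$ if $d=2$ and by $2i+4a$ if $d\ge3$. The case of $F_m$ on a manifold is due to Church [Ch].

**0.2. The exact ranks.** Put $b_j=\dim H_c^{d-j}(X)$, $b=b_1$, and $\tau(i)=i+\min(i,b)$. We need one further invariant in each low dimension.

- For $d=2$, let $2g$ be the rank of the product $H^1_c\times H^1_c\to H^2_c$. For a surface, $g$ is the genus.
- For $d=3$, let $s$ be the rank of the product $H^2_c\times H^1_c\to H^3_c$.
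- For $d=4$, let $\varepsilon(i)=1$ if $i\ge b+3$ and the product $H^2_c\times H^2_c\to H_c^4$ is zero. Let $\varepsilon(i)=0$ otherwise.

Define two strictly increasing functions of $i\ge 0$:

| $d$ | $\rho_=(i)$ | $\rho_\le(i)$ |
|---|---|---|
| $2$ | $2i$ if $i\le g$; $\ \max(2i+2,\,3i+1-2g)$ if $i>g$ | $\max(2i,\,3i-2g)$ |
| $3$ | $\tau(i)+\max\big(0,\lfloor (i-b-s)/2\rfloor\big)$ | $\rho_=(i)$ |
| $4$ | $\tau(i)+\varepsilon(i)$ | $\tau(i)$ |
| $\ge5$ | $\tau(i)$ | $\tau(i)$ |

Set $c=3$ in the case $\le$ with $d$ odd, and $c=4$ in all other cases.

**Theorem (5.3).** *Let $X$ be admissible of dimension $d$.*

*(a) One has $\operatorname{rk}\mathcal H^{i,a}_?\le\rho_?(i)+ca$.*

*(b) If $d=2$ or $b\ge1$, then*
$$\boxed{\operatorname{rk}\mathcal H^{i,a}_?=\rho_?(i)+ca.}$$

*(c) Suppose $b_1=\dots=b_{k-1}=0$, where $2\le k\le\infty$, and put $\sigma=\max\big(\frac2k,\frac3{d-1}\big)$. Then $\operatorname{rk}\mathcal H^{i,a}_?\le\sigma i+ca+1$. The final $+1$ is needed only in the case $=$ with $d$ even.*

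For $d=2$, we have $\rho_=(i)<4i$ unless $i=0$ or $(i,g)=(1,0)$. For $d\ge3$, we have $\rho_=(i)<2i$ exactly when $i>b$. When $d\ge3$ and $b=0$, we claim only the upper bounds (a) and (c).

**0.3. Leading differentials.** Section 1 reads the rank of the cohomology of a complex of free FI-modules from the weights in its complex of generators. Section 2 constructs such a complex for both families.

Counting weights in this complex does not suffice, since the invariants $g$, $s$ and $\varepsilon$ enter through its differential. Section 3 therefore isolates a leading part of the differential, which involves no Massey products. Section 4 proves the vanishing results needed for this leading part. Section 5 deduces the upper bounds and exhibits classes that attain them.

**0.4. Other approaches to stability.** The closest work is that of Hersh and Reiner [HR]. They found the exact rank of $H^i(F_m(\mathbb R^d))$ when $d-1$ divides $i\geq 1$: it is $3i/(d-1)$ for odd $d$ and $3i/(d-1)+1$ for even $d$. Part (c) with $k=\infty$ recovers these bounds. The role of the quantity $|\lambda|+\lambda_1$ comes from their paper and from Hemmer [He]. For the torus, Pagaria [Pa] obtained the range $4i-4$ for $i>2$. We obtain $3i-1$; see 5.4.

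Generation and presentation degrees, which are different invariants, are studied in [MW], [Ba], [BG] and [Ho].

Lie algebra models for configuration spaces are due to Getzler [Ge], Knudsen [Kn], Petersen [Pe] and Ho [Ho]. Section 2 adapts their construction to $\Delta_{\le\ell}X^m$. The description of FI-hyperhomology by deleting generators is in [Ho]. Heisenberg-type Lie algebras appear for surfaces in [Ge] and [DK].

## 1. Stability of families of representations

**1.1. Ranks and heights.** Let $V(\mu)_m$ be the irreducible $S_m$-module of shape $(m-|\mu|,\mu)$. Its multiplicity in a representation is taken to be zero when $m<|\mu|+\mu_1$.

For an FI-module $N$, the number $\operatorname{rk}N$ is the least $R\ge0$ such that, for all $m\ge R$:

- the map $N_m\to N_{m+1}$ is injective and its image generates $N_{m+1}$;
- the multiplicity of each $V(\mu)_m$ in $N_m$ is independent of $m$;
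- the image of any submodule $V(\mu)_m^{\oplus k}$ generates a module containing $V(\mu)_{m+1}^{\oplus k}$.

Let $E$ have basis $e_1,e_2,\dots$. The functor $N\mapsto\bigoplus_m N_m\otimes_{S_m}E^{\otimes m}$ identifies FI-modules with polynomial $GL(E)$-equivariant $\operatorname{Sym}(E)$-modules [SS]. We use this identification freely.

The *height* of a weight $\alpha=(\alpha_1,\alpha_2,\dots)$ is
$$\nu(\alpha)=2\alpha_1+\alpha_2+\alpha_3+\cdots.$$
For a space $W$ graded by weights, let $h(W)$ be the largest height that occurs, with $h(0)=-\infty$. For a Schur module, $h(\mathbb S_\lambda E)=|\lambda|+\lambda_1$.

**1.2. Proposition.** *Let $C^*=\operatorname{Sym}(E)\otimes W^*$ be a complex of equivariant $\operatorname{Sym}(E)$-modules, with each $W^i$ polynomial of finite length. Give $W^*=C^*/EC^*$ the induced differential, and put $h_i=h(H^i(W))$.*

*(a) One has $\operatorname{rk}H^i(C)\le\max(0,h_{i-1},h_i)$.*

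*(b) If $h_i>h_{i-1}$, then $\operatorname{rk}H^i(C)=h_i$.*

*Proof.* The differential of $C$ is that of $W$ plus a term which strictly lowers polynomial degree in $W$. Choose an equivariant contraction of $W$ onto its cohomology. By the perturbation lemma, we may assume that $W^i=H^i(W)$ and that the differential strictly lowers polynomial degree in $W$.

(a) For an equivariant module $N$, let $N[\mu]$ be the sum over $m$ of its spaces of highest weight vectors of weight $(m-|\mu|,\mu)$. This is a graded $\mathbb Q[e_1]$-module, and it depends exactly on $N$.

By Pieri's rule, $(\operatorname{Sym}(E)\otimes\mathbb S_\lambda E)[\mu]$ is zero unless $\lambda/\mu$ is a horizontal strip. In that case it has dimension one in each degree $m\ge|\mu|+\lambda_1$ and is zero below. Since $e_1$ acts injectively, it is free on one generator, of degree $|\mu|+\lambda_1\le|\lambda|+\lambda_1$.

Put $R=\max(0,h_{i-1},h_i)$. The cocycles in $C^i[\mu]$ form a direct summand, because the quotient is torsion-free. They are therefore generated in degrees $\le R$. So are the coboundaries. Hence $e_1$ maps degree $m$ of $H^i(C)[\mu]$ bijectively onto degree $m+1$ for all $m\ge R$ and all $\mu$. Applied to highest weight vectors, this gives the three conditions of 1.1.

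(b) Choose $\mathbb S_\lambda E\subset W^i$ with $|\lambda|+\lambda_1=h_i$. The submodule $(\operatorname{Sym}(E)\otimes\mathbb S_\lambda E)[\lambda]$ consists of cocycles, since partitions of size less than $|\lambda|$ contribute nothing to $C^{i+1}[\lambda]$.

Moreover $C^{i-1}[\lambda]=0$. Indeed, a contributing partition would contain $\lambda$, which would give $h_{i-1}\ge h_i$. Thus $V(\lambda)_m$ occurs in $H^i(C)$ for $m=h_i$, and it cannot occur for smaller $m$. ∎

## 2. Cohomology of generalized configuration spaces

**2.1. The FI-module structures.** Following [Ar, §§6.2, 9.1], put
$$H^i_{\rm BM}(\Delta_{?\,\ell}X^m)=H_c^{\ell d-i}(\Delta_{?\,\ell}X^m)^\vee.$$
Let $V^j=H_c^{d-j}(X)^\vee$, let $V=\bigoplus V^j$, and fix a generator $o\in V^0$, called integration.

- For $F_m(X)$, the permutation action is twisted by $\operatorname{sgn}^d$. The transition map is dual to extension by zero from $F_{m+1}(X)$ to $F_m(X)\times X$, followed by integration.
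- The space $\Delta_{m-a}X^m$ is a disjoint union of copies of $F_{m-a}(X)$, indexed by the partitions of $\{1,\dots,m\}$ into $m-a$ blocks. The group $S_m$ permutes the summands, and each stabilizer acts through its permutation of the blocks. The transition map adds the block $\{m+1\}$.
- For $\Delta_{\le m-a}X^m$, the permutation action is twisted by $\operatorname{sgn}^d$. The transition map is dual to restriction to the closed subspace $\Delta_{\le m-a}X^m\times X$, followed by integration.

For odd $d$, the last two actions differ by signs within the blocks. This accounts for the value $c=3$.

**2.2. Letters and generators.** A *letter of defect* $\delta\ge 0$ is a basis monomial of $\operatorname{Sym}^{\delta+1}E$. When $c=3$, we use $\Lambda^{\delta+1}E$ instead. Put $\theta=0$ in the case $=$, and $\theta=d$ in the case $\le$.

Let $\mathfrak L$ be the free graded Lie algebra on the duals of the letters, a dual letter of defect $\delta$ having degree $1-d-\theta\delta$. In the case $=$, its differential is zero. In the case $\le$, it is the cobar construction
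$$\mathfrak L(T)=\operatorname{Lie}\big(\operatorname{Sym}^{\ge1}(T)[-1]\big),$$
with $T=E^\vee$ placed in degree $-d$. Its differential then splits a letter into a bracket of two letters. All duals are taken weight by weight.

Consider the free graded commutative algebra
$$\mathcal C=\operatorname{Sym}(V\otimes\mathfrak L^\vee[-1]).$$
Choose a homogeneous basis of $V$, and a basis of $\mathfrak L^\vee$ that is homogeneous in each letter. A *generator* is a tensor $y=v\otimes u$ of basis elements. If $v\in V^j$, and $u$ has $n$ letters of total defect $\delta$, then $y$ has degree $|y|+\theta\delta$, where
$$|y|=j+(n-1)(d-1).$$
We extend $|\cdot|$, $\delta$ and $\nu$ additively to monomials. Let $\mathcal C_a$ be the part of defect $a$ in the case $=$, and the part of defect $\ge a$ in the case $\le$.

**2.3. Proposition.** *The algebra $\mathcal C$ has an equivariant differential $D=D_1+D_2+\cdots$, a derivation, with the following properties.*

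*(a) $D_1$ is the transpose of the differential of $\mathfrak L$. It preserves $j$ and raises defect by one.*

*(b) For $k\ge2$, the element $D_ky$ is a sum of products $y_1\cdots y_k$ of generators. Each product has the same multiset of letters as $y$, and satisfies*
$$\sum_{l=1}^k(d-j_l)=(d-j)+k-2.\tag{1}$$

*(c) $D_2$ is the transpose of the cup product tensored with the bracket.*

*(d) One has $H^{i+\theta a}(\mathcal C_a)\cong\mathcal H^{i,a}_?$, where $E$ acts by multiplication by $o\otimes E$.*

*Proof.* Write $CE(\mathfrak g)=\operatorname{Sym}(\mathfrak g[1])$ for the Chevalley–Eilenberg coalgebra.

• *A complex of sheaves.* First take $T$ in degree $0$, with basis $t_1,\dots,t_m$, and write $\mathfrak L=\mathfrak L(T)$. A subscript $B\subset\{1,\dots,m\}$ denotes the part that is multilinear in the $t_l$ with $l\in B$. Let $F^\ell$ denote the subcomplex with at least $\ell$ letters.

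We use two standard facts [FHT, §22]. The projection of $\mathfrak L(T)$ onto the abelian Lie algebra $T[-1]$ is a quasi-isomorphism. The reduced homology of a free Lie algebra is its suspended space of generators. For $B\neq\emptyset$, it follows that $CE(\mathfrak L)_B\to\mathbb Q$ is a quasi-isomorphism. It also follows that $\operatorname{gr}_F CE(\mathfrak L)_B$ has one-dimensional cohomology, carried by a single letter.

For a partition $\pi$ of $\{1,\dots,m\}$, let $X^\pi\subset X^m$ be the corresponding closed diagonal. Set
$$\mathcal K_m=\bigoplus_\pi\mathbb Q_{X^\pi}\otimes\bigotimes_{B\in\pi}\mathfrak L_B[1].$$
Give it the Chevalley–Eilenberg differential, using restriction of sheaves whenever two blocks merge.

At a point whose equal coordinates define the partition $\pi$, the stalk is $\bigotimes_{B\in\pi}CE(\mathfrak L)_B$. Hence the projection $\mathcal K_m\to\mathbb Q_{X^m}$ onto the discrete partition is a quasi-isomorphism. The associated graded of this stalk has cohomology only in letter number $|\pi|$. Thus the projection identifies $F^{\ell+1}\mathcal K_m$, up to quasi-isomorphism, with the subsheaf of $\mathbb Q_{X^m}$ extended by zero from the complement of $\Delta_{\le\ell}X^m$. Consequently, $S_m$-equivariantly,
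$$\mathcal K_m/F^{\ell+1}\simeq\mathbb Q_{\Delta_{\le\ell}X^m},\qquad \operatorname{gr}_F^\ell\mathcal K_m\simeq\mathbb Q_{\Delta_\ell X^m}.$$

Projection onto the partitions having $\{m+1\}$ as a block is a chain map $\mathcal K_{m+1}\to\mathcal K_m\boxtimes\mathbb Q_X$. It sends $F^{\ell+1}$ into $F^\ell$ and commutes with the projections to the constant sheaf. It therefore induces the restriction and extension maps of 2.1.

• *Passage to cochains.* Sheafifying Sullivan's polynomial forms gives soft resolutions of the constant sheaves by commutative differential graded algebras, functorially in the space. Let $A$ be the algebra of compactly supported sections on $X$.

The Künneth maps give filtered quasi-isomorphisms from the multilinear part of $CE(A\otimes\mathfrak L)$ to $R\Gamma_c(X^m,\mathcal K_m)$. The transition map becomes the component of the coproduct that splits off $t_{m+1}$, followed by integration.

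• *Homotopy transfer.* Choose a contraction of $A$ onto $H=H_c^*(X)$ and tensor it with the identity of $\mathfrak L$. Homotopy transfer [LV, §10.3] gives an $L_\infty$-structure on $H\otimes\mathfrak L$ and a coalgebra map $CE(H\otimes\mathfrak L)\to CE(A\otimes\mathfrak L)$.

The unary operation is the differential of $\mathfrak L$, and the binary operation is the cup product tensored with the bracket. The $k$-ary operation is a sum over trees. Each summand is an operation $H^{\otimes k}\to H$ of degree $2-k$, tensored with an iterated bracket.

The coalgebra map preserves letters and is a quasi-isomorphism on the associated graded for $F$. On terms involving a single $t_l$, it is the chosen inclusion $H\to A$. It therefore commutes with the transition maps.

• *Dualization.* Tensor the multilinear complexes over $S_m$ with $T^{\otimes m}$, where now $T=E^\vee$ has degree $-d$. Sum over $m$ and dualize. This gives $(\mathcal C,D)$ in the case $\le$, with properties (a)–(c).

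The Koszul signs supply the twist $\operatorname{sgn}^d$. A term of polynomial degree $m$ and defect $\delta$ has $m-\delta$ letters, so $\mathcal C_a$ is dual to the quotient by $F^{m-a+1}$. Finally, $H_c^{(m-a)d-i}$ contributes in degree $i+ad$. This proves (d) in the case $\le$.

The graded piece $\operatorname{gr}^m_F$ gives, in the same way, the model for $F_m(X)$. In that model, substitute $\operatorname{Sym}^{\ge1}E$ for $E$. The part of defect $a$ then computes the direct sum over partitions described in 2.1. This proves the case $=$. ∎

## 3. Leading differentials

**3.1. The reduced complex.** Put $\bar{\mathcal C}=\mathcal C/(o\otimes E)$, and let $\bar{\mathcal C}_a$ be the image of $\mathcal C_a$. The elements of $o\otimes E$ are closed, and $\mathcal C_a=\operatorname{Sym}(E)\otimes\bar{\mathcal C}_a$ as a module. Every remaining generator has positive degree or positive defect, so Proposition 1.2 applies. We must compute
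$$h_i:=h\big(H^{i+\theta a}(\bar{\mathcal C}_a,D)\big).$$

We write brackets using the letters themselves. The Lie words in $e_1$ alone are $e_1$ and, when $d$ is even, $[e_1,e_1]$. The words containing one further letter $w\ne e_1$, exactly once, have basis $\operatorname{ad}(e_1)^kw$ for $k\ge0$. Let $u_{k,w}$ be the dual basis. We name the following generators:

$$z=o\otimes e_1^2\quad(c=4),\qquad G=o\otimes[e_1,e_1]^\vee\quad(d\text{ even}),$$
$$P_{k,w}=o\otimes u_{k+1,w}\quad(k\ge0),\qquad G_l=P_{0,e_l}\quad(l\ge2).$$

In the case $\le$ with $d$ even, $D_1G=\gamma z$ with $\gamma\ne0$. By weight, $z$ occurs in $D_1y$ only when $y=G$.

Put $\eta=\nu-3\delta$. On letters, $\eta(e_1)=2$ and $\eta(e_l)=\eta(e_1^2)=1$ for $l\ge2$. All other letters have $\eta\le0$. So if a generator $y$ of $\bar{\mathcal C}$ has $n$ letters, of which $n'$ differ from $e_1$, then
$$\eta(y)\le2n-n',\qquad\text{and}\qquad \eta(y)\le0\ \text{ if } j=0,\ n=1,\ y\ne z.\tag{2}$$

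**3.2. Lemma (and definition).** *Let $\mathcal A$ be a set of generators with $j=0$ and $n\ge2$. Let $\mathcal B$ be a set of generators with $0<j<d$. Define a derivation $\partial$ as follows.*

- *It vanishes on the generators outside $\mathcal A$.*
- *For $y\in\mathcal A$, the element $\partial y$ is the part of $D_2y$ consisting of products of two members of $\mathcal B$, plus $D_1G$ if $y=G$.*

*Then $\partial$ is a differential, called the leading differential, and*
$$h_i\le h\big(H^{i+\theta a}(\bar{\mathcal C}_a,\partial)\big).$$

*Proof.* Define $\psi$ on generators by
$$\psi=\begin{cases}1&\text{on } z,\\ 2&\text{on }\mathcal B,\\ 4&\text{on }\mathcal A\text{ and on generators with } j=d,\\ 3&\text{otherwise.}\end{cases}$$
Extend it additively, and put $\varphi=\psi+3\delta$. We show that $D$ does not decrease $\varphi$, and that $\partial$ is exactly the part preserving $\varphi$.

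The map $D_1$ raises $\delta$ by one. Except on $G$, it lowers $\psi$ by at most two, so it raises $\varphi$. On $G$, it preserves $\varphi$ if $G\in\mathcal A$ and raises it otherwise.

For $k\ge2$, the map $D_k$ preserves $\delta$. Consider a product $y_1\cdots y_k$ occurring in $D_ky$.

- If $j(y)=d$, then (1) forces at least two factors to have $j_l=d$. The product has $\psi\ge8$.
- If some factor is $z$, then (1) gives $\sum(d-j_l)<k-1$ over the other $k-1$ factors. One of them has $j_l=d$, so the product has $\psi\ge5$.
- If no factor is $z$, the product has $\psi\ge4$. Equality holds exactly when it consists of two members of $\mathcal B$.

Since $\psi(y)\le4$, the claim follows. Each weight space is finite-dimensional, so the spectral sequence of $\varphi$ converges and gives the inequality. ∎

**3.3. Lemma.** *(a) Let $y$ be a homogeneous element not involving $z$, and suppose $\eta(y)\le f(|y|)$ for a function $f$. Assume that $z^ky$ lies in degree $i+\theta a$ of $\bar{\mathcal C}_a$, and that either $k+\delta(y)=a$ or $k=0$. In the case $\le$, assume also that $f(e+d)\ge f(e)+3$ for all $e\ge0$. Then*
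$$\nu(z^ky)\le f(i)+ca.$$

*(b) Consider the case $\le$, with $d$ even and $G\in\mathcal A$. Let $K$ be the subalgebra on all generators other than $z$ and $G$, and let $K_\delta$ be its part of defect $\delta$. Then*
$$H(\bar{\mathcal C}_a,\partial)\cong\bigoplus_{\delta\ge0} z^{\max(0,a-\delta)}H(K_\delta,\partial).$$

*Proof.* (a) If $k+\delta(y)=a$, then $|y|=i$ and
$$\nu(z^ky)=4k+3\delta(y)+\eta(y)\le ca+f(i).$$
Here $k=0$ when $c=3$. Otherwise we are in the case $\le$, with $k=0$ and $\delta(y)=a+e$ for some $e>0$. Then $|y|=i-ed$, so $\nu(y)\le3a+3e+f(i-ed)\le3a+f(i)$.

(b) We have $\partial G=\gamma z+\omega$, where $\omega\in K_0$ is closed. The complex is therefore the cone of multiplication by $\gamma z+\omega$ on
$$\bigoplus_\delta z^{\max(0,a-\delta)}K_\delta[z].$$
This multiplication is injective, and division by $\gamma z+\omega$ identifies its cokernel. ∎

The hypothesis on $f$ in (a) holds for $\rho_\le$, and also for $f(i)=\sigma i$.

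## 4. Two vanishing lemmas

In this section $u$ runs through an index set. The generators $P_u$ may have either parity.

**4.1. Lemma.** *Let $M$ be the free graded commutative algebra on odd generators $x_1,\dots,x_{2g}$ and on generators $P_u$, $Q_{\beta,u}$ for $1\le\beta\le2g$. Assume that $P_u$ and $Q_{\beta,u}$ have the same parity. Put*
$$\partial P_u=\sum_\beta x_\beta Q_{\beta,u},\qquad \partial x_\beta=\partial Q_{\beta,u}=0.$$
*Let $H^{q,p,r}$ be the cohomology in degrees $q$, $p$, $r$ in the variables $x$, $P$, $Q$ respectively.*

*(a) One has $H^{q,p,r}=0$ if $r<(2g-q)p$.*

*(b) Multiplication by $\omega=\sum_{\beta=1}^g x_\beta x_{g+\beta}$ is injective on $H^{q,p,r}$ if $p-r\ge-1$ and $q+p+r<g$.*

*Proof.* (a) Put $n=2g$, and let $U$ be the super vector space spanned by the $P_u$. The algebra on the $P$'s and $Q$'s is
$$\operatorname{Sym}(U\otimes\mathbb Q^{n+1})=\bigoplus_\lambda\mathbb S_\lambda U\otimes\mathbb S_\lambda\mathbb Q^{n+1},$$
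where the last coordinate gives the $P$'s. The differential is $\sum x_\beta E_{\beta,n+1}$, the $E_{\beta,n+1}$ being matrix units. Thus $M$ is the cochain complex, with these coefficients, of the abelian Lie algebra $\mathfrak n$ spanned by the $E_{\beta,n+1}$.

Kostant's theorem [Ko] says that $H^q(\mathfrak n;\mathbb S_\lambda\mathbb Q^{n+1})$, for $0\le q\le n$, is the irreducible $\mathfrak{gl}_n\times\mathfrak{gl}_1$-module of highest weight
$$(\lambda_1,\dots,\lambda_{n-q},\ \lambda_{n-q+2}-1,\dots,\lambda_{n+1}-1\,;\ \lambda_{n-q+1}+q).$$
The last coordinate equals $p+q$. Hence $p=\lambda_{n-q+1}$, and
$$r=|\lambda|-p\ge\lambda_1+\dots+\lambda_{n-q}\ge(n-q)p.$$

(b) If $p\ge1$, then $2g-q\ge4$. By (a), nonzero cohomology would require $r\ge4p$, contrary to $p-r\ge-1$. So we may assume $p=0$ and $r\le1$.

Let $\Lambda$ be the exterior algebra on the $x_\beta$. We use the Lefschetz decomposition: $\omega$ is injective on $\Lambda^q$ for $q<g$, and $(\Lambda/\omega\Lambda)^q$ is a nonzero irreducible $\mathfrak{sp}_{2g}$-module for $q\le g$. This settles $r=0$.

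For $r=1$, fix $u$. A class is a tuple $(f_\beta)\in(\Lambda^q)^{2g}$, taken modulo tuples of the form $(x_\beta f)$. Suppose that $\omega f_\beta=x_\beta f'$ for all $\beta$, with $f'\in\Lambda^{q+1}$.

The elements of $(\Lambda/\omega\Lambda)^{q+1}$ killed by every $x_\beta$ form an $\mathfrak{sp}_{2g}$-submodule. It is proper, because $q+2\le g$ gives $(\Lambda/\omega\Lambda)^{q+2}\ne0$. It is therefore zero, and $f'=\omega f$ for some $f$. Then $\omega(f_\beta-x_\beta f)=0$, so $f_\beta=x_\beta f$ for all $\beta$. ∎

**4.2. Lemma.** *Replace the $x_\beta$ in 4.1 by even generators $\xi_1,\dots,\xi_s$, and assume that $P_u$ and $Q_{\beta,u}$ have opposite parities. Then the cohomology vanishes whenever $p\ge1$ and $r<s$.*

*Proof.* We use the argument of the Peskine–Szpiro acyclicity lemma [PS]. Fix the multidegree in the indices $u$, and hence the sum $p+r=N$. We obtain a complex $C^0\to\dots\to C^N$ of finite free $\mathbb Q[\xi_1,\dots,\xi_s]$-modules, indexed by $r$.

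After inverting $\xi_\beta$, we may use $\partial P_u$ as a generator in place of $Q_{\beta,u}$. The pairs $(P_u,\partial P_u)$ are then contractible, so the localized cohomology lies in $p=0$. Thus $H^r$ is supported at the origin for $r<N$.

Let $r$ be least with $H^r\neq0$, and suppose that $r<\min(N,s)$. The cokernel of $C^{r-1}\to C^r$ has a free resolution of length at most $r<s$. By the Auslander–Buchsbaum formula, it has positive depth at the origin. It cannot contain the nonzero finite-length module $H^r$, which is a contradiction. ∎

## 5. Stability of the families $\{H^i_{\rm BM}(\Delta_{?\,m-a}X^m)\}_m$

**5.1. Proposition (upper bounds).** *One has $h_i\le\rho_?(i)+ca$. Under the hypothesis of part (c) of the theorem, $h_i$ also satisfies the bound stated there.*

*Proof.* We choose a leading differential in each dimension and apply Lemmas 3.2 and 3.3.

• **(A) The case $d=2$.** Choose a basis of $V^1$ in which the cup product is the form $\sum_{\beta\le g}v_\beta\wedge v_{g+\beta}$. For $\beta\le2g$, put
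$$x_\beta=v_\beta\otimes e_1,\qquad Q_{\beta,k,w}=\pm v_{\beta\pm g}\otimes u_{k,w},$$
where the second formula uses the symplectic dual of $v_\beta$. Let $\mathcal B$ consist of these generators. Let $\mathcal A$ consist of $G$ and all the $P_{k,w}$. After rescaling generators,
$$\partial P_{k,w}=\sum_\beta x_\beta Q_{\beta,k,w},\qquad\partial G=\omega+\gamma z,$$
where $\gamma=0$ in the case $=$, and $\gamma\ne0$ in the case $\le$.

Call $\eta(y)-2|y|$ the *excess* of $y$. By (2), a generator has excess at most $2-2j-n'$. So $G$ has excess $2$, each $P$ has excess at most $1$, and each $Q$ has excess at most $-1$. Using the second part of (2), all other generators except $z$ have excess at most $0$.

Let $K$ be the subalgebra on the generators other than $z$ and $G$. It is the tensor product of the algebra $M$ of Lemma 4.1 with an algebra having zero differential. A class $y\in H(K)$ of tridegree $(q,p,r)$ has excess at most $p-r$.

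If $q<2g$, Lemma 4.1(a) gives $p-r\le0$. If $q=2g$, then $p\le|y|-2g$. In both cases,
$$\eta(y)-2|y|\le\max(0,|y|-2g).\tag{3}$$
Together with Lemma 3.3, this proves the case $\le$.

In the case $=$, the leading complex is obtained from the cone of $\omega:K\to K$ by adjoining the closed variable $z$. The cokernel of $\omega$ on $H(K)$ satisfies (3). The kernel contributes classes with leading term $Gy$, where $|y|=i-1$. By (3), these have excess at most $\max(2,i+1-2g)$.

If $i\le g$, then $q+p+r\le|y|<g$. Lemma 4.1(b) forces $p-r\le-2$, so $Gy$ has excess at most $0$. This gives $\rho_=(i)$ for every $i$.

• **(B) The case $d=3$.** Choose bases in which the product $H_c^2\times H_c^1\to H_c^3$ is $\sum_{\beta\le s}v_\beta\otimes v'_\beta$, with $v_\beta\in V^1$ and $v'_\beta\in V^2$. Let $\mathcal A$ consist of the $P_{k,w}$. Let $\mathcal B$ consist of
$$\xi_\beta=v'_\beta\otimes e_1,\qquad Q_{\beta,k,w}=v_\beta\otimes u_{k,w}\qquad(\beta\le s).$$
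The leading complex is the complex of Lemma 4.2, tensored with an algebra having zero differential.

Now (2) gives $\eta(y)-|y|\le2-j-n'$ on generators. Apart from $z$, this difference can be positive only on the $P$'s and on the $b$ odd generators in $V^1\otimes e_1$. On these it is at most $1$.

Consider a class $y$ not involving $z$, with $p$ factors $P$ and $q$ factors from $V^1\otimes e_1$. Then $\eta(y)\le|y|+q+p$. If $p=0$, this is at most $\tau(|y|)$.

If $p\ge1$, Lemma 4.2 requires at least $s$ factors $Q$. Hence $|y|\ge q+2p+s$. Since $q\le b$, we obtain
$$q+p\le\min\Big(|y|,\ b+\Big\lfloor\frac{|y|-b-s}2\Big\rfloor\Big).$$
Thus $\eta(y)\le\rho_?(|y|)$, and Lemma 3.3(a) applies.

• **(C) The case $d\ge4$.** On generators, (2) gives
$$\eta(y)-|y|\le2-j-n'-(n-1)(d-3).$$
Apart from $z$, this difference is positive only on $V^1\otimes e_1$ and, when $d=4$, on $G$. On these generators it equals $1$, and all of them are odd.

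Therefore a monomial $y$ without $z$ satisfies $\eta(y)\le\tau(|y|)$, unless $d=4$ and $G$ divides $y$. In that exceptional case,
$$\eta(y)\le|y|+1+\min(b,|y|-3).$$
This exceeds $\tau(|y|)$ only when $|y|\ge b+3$, and then by one. There are three situations.

- In the case $\le$ with $d$ even, take $\mathcal A=\{G\}$ and $\mathcal B=\emptyset$. Lemma 3.3(b) removes $G$.
- In the case $=$ with $d=4$ and nonzero product on $H^2_c$, take $\mathcal A=\{G\}$ and let $\mathcal B$ be the basis of $V^2\otimes e_1$. Then $\partial G$ is a nonzero quadratic polynomial in even generators, hence a non-zero-divisor. Every class has a representative without $G$.
- Otherwise, apply Lemma 3.3(a) directly to monomials.

Each situation gives the stated bound.

• **(D) The case $b_1=\dots=b_{k-1}=0$.** A generator with $j>0$ has $j\ge k$, so
$$\sigma|y|\ge2+3(n-1)\ge2n\ge\eta(y).$$
A generator with $j=0$ and $n\ge2$ has $\sigma|y|\ge3(n-1)$. This is at least $2n-n'$ unless $y=G$.

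By (2), every generator other than $z$ and $G$ thus satisfies $\eta\le\sigma|\cdot|$. The odd generator $G$ satisfies $\eta(G)\le\sigma|G|+1$. It is absent for odd $d$. For even $d$, it is removed in the case $\le$ as in (C). Lemma 3.3(a) concludes the proof. ∎

**5.2. Proposition (lower bounds).** *If $d=2$ or $b\ge1$, then $h_i\ge\rho_?(i)+ca$.*

*Proof.* We exhibit nonzero classes for the full differential $D$. Generators with a single letter are closed. Put
$$Z=z^a\quad(c=4),\qquad Z=z_2\cdots z_{a+1}\ \text{ with }\ z_l=o\otimes(e_1\wedge e_l)\quad(c=3).$$
Then $Z$ is closed, with $|Z|=0$, $\delta(Z)=a$ and $\nu(Z)=ca$.

• **(A) The case $d=2$.** Let $\mathcal N$ be the quotient of $\bar{\mathcal C}$ by all generators except those in $V^1\otimes e_1$, the generators $G$ and $G_l$, and $z$. We first check that $D$ descends to $\mathcal N$.

Suppose that $D_ky$, with $k\ge2$, contains a product of retained generators. All its factors have $j_l\le1$, so (1) forces $j=0$ and every $j_l=1$. Thus $y$ involves only the letter $e_1$, and $y=G$. Likewise, $D_1y$ can contain a retained generator only if $y=G$. Hence $D$ descends. In $\mathcal N$ we have $DG=\omega+\gamma z$, and all other generators are closed.

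Put $\Pi_q=x_1\cdots x_q$. In $\bar{\mathcal C}$, we have $\omega\Pi_g=0$, and $\Pi_{2g}$ annihilates each $D_2G_l$. In the case $=$, the following elements are therefore cocycles of degree $i$:

| range | cocycle | height |
|---|---|---|
| $i\le g$ | $Z\,\Pi_i$ | $4a+2i$ |
| $g<i\le2g+1$ | $Z\,G\,\Pi_{i-1}$ | $4a+2i+2$ |
| $i>2g+1$ | $Z\,G\,\Pi_{2g}\,G_2\cdots G_{i-2g}$ | $4a+3i+1-2g$ |

Coboundaries in $\mathcal N$ are multiples of $\omega$ that do not involve $G$. The first cocycle is not a multiple of $\omega$, as one sees by setting $x_{g+1}=\dots=x_{2g}=0$. The other two involve $G$. All three classes are nonzero.

In the case $\le$, use $z^a\Pi_i$ when $i\le2g$. When $i>2g$, use
$$D\big(z^{a-1}G\,\Pi_{2g}\,G_2\cdots G_{i-2g+1}\big).$$
The factor $\Pi_{2g}$ kills the contribution of $D_2$, so this cocycle lies in $\bar{\mathcal C}_a$. Its image in $\mathcal N$ is $\gamma z^a\Pi_{2g}G_2\cdots G_{i-2g+1}$.

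These cocycles have degree $i+2a$, and heights $4a+2i$ and $4a+3i-2g$ respectively. A nonzero coboundary in the part of $\mathcal N$ of defect $\ge a$ has the form $(\omega+\gamma z)f$, with $z^a$ dividing $f$. It has degree greater than $a$ in $z$. Hence neither cocycle is a coboundary in $\bar{\mathcal C}_a$.

• **(B) The case $d\ge3$.** Let $I$ be the ideal generated by the generators with $j\ge2$. If a term of $D_ky$, with $k\ge 2$, had every $j_l\le1$, then (1) would give $(k-1)(d-2)\le0$. So each $D_k$ with $k\ge2$ takes values in $I$. Also, $D_1$ preserves $I$ and raises defect.

It follows that a monomial cocycle of defect $a$, all of whose factors have $j\le1$, is never a coboundary in $\bar{\mathcal C}_a$.

Let $v_1,\dots,v_b$ be the basis of $V^1$, chosen as in 5.1(B) if $d=3$. For $e\ge0$, put
$$Y_e=\prod_{\beta=1}^b(v_\beta\otimes e_1)\prod_{l=3}^{e+2}(v_1\otimes e_l).$$
This element has degree $b+e$ and height $2b+e$.

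The cocycles $Z\prod_{\beta\le i}(v_\beta\otimes e_1)$ for $i\le b$, and $ZY_{i-b}$ for $i\ge b$, have height $ca+\tau(i)$. It remains to treat the two situations in which $\rho_?(i)>\tau(i)$.

- Suppose $d=4$ and $\varepsilon(i)=1$, in the case $=$. Every term of $DG$ contains a factor from $V^1\otimes e_1$. Thus $ZGY_{i-b-3}$ is a cocycle, of height $4a+i+b+1$.

- Suppose $d=3$ and $i-b-s=2k+e$, with $k\ge1$ and $e\in\{0,1\}$. The generator $G_2$ is even. Consider
$$Z\,G_2^{\,k}\,Y_e\prod_{\beta=1}^s(v_\beta\otimes e_2).$$
Every term of $D_2G_2$ contains $v_\beta\otimes e_1$ or $v_\beta\otimes e_2$ for some $\beta\le s$, so it is annihilated by the other factors. In the case $\le$, the element $D_1G_2$ is a multiple of the odd generator $z_2$, which divides $Z$. The displayed monomial is therefore a cocycle. Its height is
$$ca+3k+2b+e+s=ca+i+b+k.$$

In every case the height is $\rho_?(i)+ca$. ∎

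**5.3. Theorem.** *Let $X$ be admissible of dimension $d$. Then $\operatorname{rk}\mathcal H^{i,a}_?\le\rho_?(i)+ca$, with equality if $d=2$ or $b\ge1$. If $b_1=\dots=b_{k-1}=0$, the bound of 0.2(c) also holds.*

*Proof.* By Proposition 2.3, we may apply Proposition 1.2 to $\mathcal C_a$. The bounds in Proposition 5.1 increase with $i$, and $h_{-1}=-\infty$. So Proposition 1.2(a) gives all the upper bounds.

If $d=2$ or $b\ge1$, Propositions 5.1 and 5.2 give $h_i=\rho_?(i)+ca$. This is strictly increasing in $i$, so Proposition 1.2(b) gives equality. ∎

**5.4. Remarks.**

(a) The lower bounds come from multiplicities alone. The exact values are therefore unchanged if monotonicity is dropped from the definition of the rank.

(b) For a closed oriented $3$-manifold with $b\ge1$, Poincaré duality gives $s=b$. The rank of $H^i(F_m(X))$ is then $2i$ for $i\le b$, is $i+b$ for $b\le i\le2b$, and is $\lfloor3i/2\rfloor$ for $i\ge2b$.

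(c) For the torus, the ranks of $H^1,H^2,\dots$ are $2,6,8,11,14,\dots$. For $i\ge3$, the class constructed in 5.2 has weight $(i+1,1^{i-3})$, of size $2i-2$. This agrees with Pagaria's theorem that the $i$-th Betti number grows with degree $2i-2$.

The range $4i-4$ is described as optimal in [Pa]. For the definition in 1.1, it is optimal only when $i=3$. Indeed, a partition of size $2i-2$ has height $4i-4$ only if it is a single row. But a monomial of degree $i$ in $\bar{\mathcal C}_0$ involving only $e_1$ has at most $i+1$ letters, and $i+1<2i-2$ for $i\ge4$.
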